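\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\H}{\mathsf{H}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RH}{\mathsf{RH}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\rt}{\mathrm{rt}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}

\title{The tautological ring of $\Mb_{g,n}$ is far from Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canning proved that the tautological ring $\RH^*(\Mb_{g,n})$ is not Gorenstein when $g\geq 2$ and $2g+n\geq 24$. Equivalently, its socle has dimension at least $2$. We prove that, throughout this range, the dimension of the socle lies between $g^{c(g+n)}$ and $g^{C(g+n)}$ for absolute constants $c,C>0$, and that it is $g^{(1+o(1))(g+n)}$ as $g\to\infty$, uniformly in $n$. We also show, in both Chow and cohomology, that the Gorenstein kernel is nonzero in all but at most $35$ codimensions, and that on a logarithmic scale it is asymptotically as large as the whole ring. The proof glues many copies of a tautological class built from the cusp form of weight $12$.
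\end{abstract}

\maketitle

\section{Introduction}
The tautological ring $\R^*(\Mb_{g,n})$ of the moduli space of stable curves is the subring of the rational Chow ring spanned by the decorated strata, that is, by the pushforwards of monomials in $\psi$ and $\kappa$ classes under gluing maps \cite{GP}. We write $\RH^*(\Mb_{g,n})$ for its image in cohomology. Both rings are one-dimensional in the top codimension $d=3g-3+n$ \cite{GV}, and they are called \emph{Gorenstein} if multiplication into this codimension is a perfect pairing.

Hain and Looijenga asked whether this is always so \cite{HL}. The answer is yes in genus $0$ and $1$ \cite{Keel,Pet1}. Petersen and Tommasi found the first counterexamples, in genus $2$ \cite{PT,Pet2}, and Canning extended them to all higher genera.

\begin{thm}[Canning \cite{Can}]\label{thm:canning}
For $g\geq 2$ and $2g+n\geq 24$, the rings $\R^*(\Mb_{g,n})$ and $\RH^*(\Mb_{g,n})$ are not Gorenstein.
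\end{thm}

The analogous property also fails for curves of compact type \cite{Pet2,CLS} and for $\M_{25}$ \cite{Pix}. Explicit combinations of strata on $\Mb_{2,n}$ that pair to zero with all tautological classes were recently found in \cite{CKPPPS}.

In this paper we measure the failure in Theorem \ref{thm:canning}. The standard measure is the Cohen--Macaulay type, which is the dimension of the socle:
\[
\tau_{g,n}=\dim\Soc\RH^*(\Mb_{g,n})=\dim\{x\in \RH^*(\Mb_{g,n}) : x\cdot \RH^{>0}(\Mb_{g,n})=0\}.
\]
It is the least number of linear functionals $\ell_j$ such that every tautological class $x$ is determined by the numbers $\ell_j(xt)$ with $t$ tautological. The ring is Gorenstein exactly when $\tau_{g,n}=1$, so Theorem \ref{thm:canning} says that $\tau_{g,n}\geq 2$. Our main result gives the order of growth of $\log\tau_{g,n}$ in the whole range, and its asymptotics in large genus.

\begin{thm}\label{thm:main}
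There are absolute constants $c,C>0$ such that, for all $g\geq 2$ and $2g+n\geq 24$,
\begin{equation}\label{eq:order}
g^{c(g+n)}\leq \tau_{g,n}\leq g^{C(g+n)}
\end{equation}
and
\begin{equation}\label{eq:sharp}
\left(\frac{g}{C\log^2 g}\right)^{g+n}\leq \tau_{g,n}\leq (Cg\log g)^{g+n}.
\end{equation}
In particular, $\tau_{g,n}=g^{(1+o(1))(g+n)}$ as $g\to\infty$, uniformly in $n$.
\end{thm}

There are at most $(Cg)^g$ decorated strata on $\Mb_g$. Hence the socle of $\RH^*(\Mb_g)$ has the same dimension as the entire ring, up to a factor $g^{o(g)}$.

A second measure is the \emph{Gorenstein kernel}, the ideal of tautological classes that pair to zero with all tautological classes. For the kernel, our results hold in Chow as well.

\begin{thm}\label{thm:kernel}
Let $g\geq 2$ and $2g+n\geq 24$, and let $\K$ be the Gorenstein kernel of either $\R^*(\Mb_{g,n})$ or $\RH^*(\Mb_{g,n})$.
\begin{enumerate}
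\item The kernel $\K$ is nonzero in every codimension $i$ with
\[
\max(13,\,23-\lceil n/2\rceil)\leq i\leq d-12.
\]
If $g\leq 12$, it is also nonzero for $g+10\leq i\leq d-11$.
\item Set $N=g+n$. For an absolute constant $C$,
\[
\left(\frac{N}{C\log^3N}\right)^{N}\leq \dim \K\leq \dim \R^*(\Mb_{g,n})\leq (CN)^N.
\]
\end{enumerate}
\end{thm}

\begin{rem}
We prove Theorem \ref{thm:main} only in cohomology, because the vanishing results behind it come from Hodge theory. We also prove nothing new when $2g+n<24$. In particular, we do not decide the converse of Theorem \ref{thm:canning} conjectured in \cite{Can}.
\end{rem}

In Section \ref{sec:reduction}, we reduce Theorem \ref{thm:main} to three estimates. In Section \ref{sec:rigid}, we push forward the odd part of the diagonal of $\Mb_{1,11}$ to obtain an $11$-dimensional class in the socle of $\RH^*(\Mb_{12,m})$. The key observation is that two or more copies of this class, attached to a common rational component, give zero (Lemma \ref{lem:vanishing}). In Section \ref{sec:lower}, we place the class at about $g/\log g$ vertices of a bipartite graph. Different graphs give independent classes. On the other hand, the vanishing forces the tautological ring to act on all of them through one small quotient, so the socle must be large. The upper bound is proved in Section \ref{sec:upper}, by counting generators of $\H^*(\Mb_{g,n})$ as a module over the tautological ring. Theorem \ref{thm:kernel} is proved in Section \ref{sec:kernel}.

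\begin{rem}
Several ingredients come from earlier work. Products of cusp form classes on the boundary of $\Mb_{2,20}$ were studied in \cite[Section 5]{PT}, and their relation with bielliptic cycles is due to Graber--Pandharipande \cite{GP} and van Zelm \cite{vZ}. The idea of detecting classes in the Gorenstein kernel by bielliptic cycles is from \cite{Can}. So is the use of the self-intersection formula to raise the genus, which is credited there to Schmitt. Kong \cite{Kong} applies the same formula to two glued copies of the relation of \cite{CKPPPS}. Our lower bound in genus $2$ is deduced from Petersen's description of the cohomology \cite{Pet2}.
\end{rem}

\section{Reduction to three estimates}\label{sec:reduction}
We work over $\mathbb{C}$. Cohomology has rational coefficients, extended to $\mathbb{C}$ when we speak of Hodge types, and is identified with homology by Poincar\'e duality. The letter $C$ denotes an absolute constant, which may change from line to line. A stable graph $\Gamma$ has a gluing map
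\[
\xi_\Gamma:\Mb_\Gamma=\prod_v\Mb_{g(v),n(v)}\longrightarrow \Mb_{g,n}.
\]
We do not count legs as half-edges. When $(g,n)$ is understood, we abbreviate $\H^*=\H^*(\Mb_{g,n})$ and $\RH^*=\RH^*(\Mb_{g,n})$. We put $\mm=\RH^{>0}$, and write $\RH^\perp\subset \H^*$ for the orthogonal complement of $\RH^*$.

\begin{lem}\label{lem:socle}
\leavevmode
\begin{enumerate}
\item We have $\tau_{g,n}=\dim \H^*/(\mm\H^*+\RH^\perp)$.
\item Every ideal $I\subset\RH^*$ satisfies $\dim I\leq \tau_{g,n}\cdot\dim(\RH^*/\Ann I)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Poincar\'e duality, the socle is the orthogonal complement of $\mm\H^*+\RH^\perp$. This gives (1). For (2), choose a linear projection $p:\RH^*\to\Soc\RH^*$. Every nonzero element has a nonzero multiple in the socle. Hence the map
\[
I\longrightarrow \Hom_\qq(\RH^*/\Ann I,\Soc\RH^*),\qquad x\longmapsto (t\mapsto p(tx))
\]
is injective.
\end{proof}

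\begin{lem}\label{lem:count}
Let $g\geq 2$ and $N=g+n$. There are at most $(CN)^N$ decorated strata of codimension at most $d$ on $\Mb_{g,n}$. At most $C^N$ of them have a graph with one or two vertices.
\end{lem}
\begin{proof}
We have $d\leq 3N$. A stable graph has at most $2N$ vertices, and at most $6N$ half-edges and legs in total. It therefore carries at most $2^{9N}$ monomials in $\psi$ classes of degree at most $d$. A monomial in $\kappa$ classes is specified by a composition of an integer at most $3N$, cut into at most $2N$ consecutive blocks. So each graph has at most $C^N$ decorations.

Every stable graph is one of the at most $2^d$ contractions of a trivalent graph whose vertices have genus $0$. Cutting $g$ suitable edges of the latter gives a trivalent tree with $\ell=2g+n$ ends. There are at most $4^\ell$ such unlabeled trees, at most $\ell^n$ ways to label $n$ of the ends, and at most $\ell^g$ ways to pair the others. This gives the first bound. A graph with at most two vertices is determined by a subset of the legs and five nonnegative integers at most $g+1$, which gives the second.
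\end{proof}

The three estimates are the following.

\begin{prop}\label{prop:genus}
For all sufficiently large $g$ and all $n\geq 0$, we have $\tau_{g,n}\geq (g/(C\log^2g))^{g+n}$.
\end{prop}

\begin{prop}\label{prop:markings}
For $g\geq 3$ and $n\geq 20$, we have $\tau_{g,n}\geq 2^{n-20}$. For all sufficiently large $n$, we have $\tau_{2,n}\geq 2^n/n$.
\end{prop}

\begin{prop}\label{prop:upper}
For $g\geq 2$ and $n\geq 1$, we have $\dim \H^*/\mm\H^*\leq g^{Cg}(24g)^n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Propositions \ref{prop:genus}--\ref{prop:upper}]
If $n\leq g\log g$, the upper bound in \eqref{eq:sharp} follows from Lemma \ref{lem:count}. If $n>g\log g$, then $g^{Cg}\leq \exp(Cn)$, and it follows from Proposition \ref{prop:upper} and Lemma \ref{lem:socle}(1). The lower bound in \eqref{eq:sharp} is Proposition \ref{prop:genus} for large $g$, and becomes trivial for the other $g$ after enlarging $C$.

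Now \eqref{eq:sharp} gives the upper bound in \eqref{eq:order}, and the lower bound for all but finitely many $g$. For each remaining $g$, Proposition \ref{prop:markings} gives the lower bound for all but finitely many $n$. This leaves finitely many pairs $(g,n)$. For these, $\tau_{g,n}\geq 2$ by Theorem \ref{thm:canning}, and it suffices to decrease $c$.
\end{proof}

\section{Cusp forms and rigid classes}\label{sec:rigid}
\subsection{Rigid classes}
We use two formulas for pulling back glued classes. Let $A$ and $B$ be stable graphs and let $y\in\H^*(\Mb_B)$. The fiber product of $\xi_A$ and $\xi_B$ and its excess bundle are computed in \cite[Appendix A]{GP}, and give
\begin{equation}\label{eq:excess}
\xi_A^*\xi_{B*}y=\sum_{\Gamma}\xi_{\Gamma\to A\,*}\Big(\xi_{\Gamma\to B}^*y\cdot\prod_{(h,h')}(-\psi_h-\psi_{h'})\Big).
\end{equation}
The sum is over isomorphism classes of stable graphs $\Gamma$ with contractions to $A$ and to $B$ such that no edge is contracted by both. The product is over the edges contracted by neither. Next, if $\pi$ forgets one marking, then
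\begin{equation}\label{eq:forget}
\pi^*\xi_{\Gamma*}\Big(\bigotimes_v y_v\Big)=\sum_v\xi_{\Gamma_v*}\Big(\pi^*y_v\otimes\bigotimes_{w\neq v}y_w\Big),
\end{equation}
where $\Gamma_v$ is $\Gamma$ with the extra leg at $v$.

By \eqref{eq:excess}, the pullback of a tautological class to $\Mb_\Gamma$ is a sum of tensor products of tautological classes. So gluing a class in the Gorenstein kernel to tautological classes gives a class in the Gorenstein kernel. The kernel is also preserved by $\pi^*$, since $\pi_*$ preserves tautological classes.

We call $x\in\H^*(\Mb_{g,n})$ \emph{rigid} if $\xi_\Gamma^*x=0$ for every $\Gamma$ with at least one edge, and $\psi_ix=\kappa_ax=0$ for all $i$ and all $a\geq 1$. The first condition defines the minimal classes of \cite{PZ}. For example, the class of a point is rigid.

\begin{lem}\label{lem:rigid}
A rigid class is annihilated by $\mm$. If all the classes $x_v$ are rigid, then so is $\xi_{B*}(\bigotimes_v x_v)$.
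\end{lem}
\begin{proof}
The first claim follows from the projection formula. For the second, apply \eqref{eq:excess} with $y=\bigotimes_v x_v$ and a graph $A$ with at least one edge. If $\Gamma\to B$ contracts an edge, then $y$ pulls back to zero. Otherwise the product of $\psi$ classes is nonempty, and it annihilates $y$. Finally, $\xi_B^*\psi_i$ is a $\psi$ class and $\xi_B^*\kappa_a$ is a sum of $\kappa$ classes.
\end{proof}

\subsection{The classes $\alpha_{h,m}$}
Let $W=\H^{11}(\Mb_{1,11})$. It is two-dimensional, and $W\otimes\mathbb{C}$ is spanned by the holomorphic $11$-form $\omega$ attached to the cusp form of weight $12$ and its conjugate $\overline\omega$; see \cite{GP,CLP}. Since $\dim\Mb_{1,11}=11$, both forms are rigid by their Hodge types. Let $\eta\in W\otimes W$ be the K\"unneth component of bidegree $(11,11)$ of the diagonal $\Delta\subset\Mb_{1,11}\times\Mb_{1,11}$. It is a combination of $\omega\otimes\overline\omega$ and $\overline\omega\otimes\omega$, and $\int\eta\cdot[\Delta]=\pm2$.

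For $2\leq h\leq 12$, let
\[
\iota_h:\Mb_{1,11}\times\Mb_{1,11}\longrightarrow\Mb_{h,24-2h}
\]
glue the $i$th markings of the two curves for $1\leq i\leq h-1$. The remaining markings come in $12-h$ pairs. Let $\beta_{h,0}\in\H^{22}(\Mb_{h,24-2h})$ be the class of the closure of the locus of bielliptic curves on which the involution exchanges the two points of each pair. We need the following known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(Petersen--Tommasi \cite{PT}, Petersen \cite[Section 3]{Pet2})} All classes in $\H^{24}(\Mb_{2,20})$ are tautological.
\item \textup{(Graber--Pandharipande \cite{GP}, van Zelm \cite[proof of Proposition 6]{vZ})} The class $\iota_h^*\beta_{h,0}$ is the sum of a positive multiple of $[\Delta]$ and the class of a cycle supported on the boundary.
\item \textup{(Canning--Larson--Payne \cite{CLP})} We have $\H^{11}(\Mb_{g,n})=0$ for all $g\geq 2$.
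\end{enumerate}
\end{thm}

Set $\alpha_{h,0}=\iota_{h*}\eta$. For $m\geq 1$, insert at the first node a rational component with $m$ \emph{new} markings, and put the point class of $\Mb_{0,m+2}$ on it. Pushing forward $\eta$ then gives a class
\[
\alpha_{h,m}\in\H_{22}(\Mb_{h,24-2h+m}),
\]
which is symmetric in the new markings. Let $\beta_{h,m}$ be the pullback of $\beta_{h,0}$ under the map forgetting the new markings. We write
\[
\mu:\Mb_{1,11}\times\Mb_{1,11}\longrightarrow\Mb_{2,21}
\]
for the gluing map with $h=2$ and $m=1$.

\begin{lem}\label{lem:mu}
The classes in $\mu_*(W\otimes W)$ are tautological, and $\mu_*(\omega\otimes\omega)=0$.
\end{lem}
\begin{proof}
Let $\pi:\Mb_{2,21}\to\Mb_{2,20}$ be the universal curve, and let $L$ be the first Chern class of its relative dualizing sheaf, which is tautological. We claim that
\begin{equation}\label{eq:node}
L\cdot\pi^*\iota_{2*}(u\otimes v)=2\mu_*(u\otimes v)\qquad\text{for } u,v\in W.
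\end{equation}
By \eqref{eq:forget}, $\pi^*\iota_{2*}(u\otimes v)$ is a sum of two terms. The first is the pushforward of $p^*u\otimes v$, where $p:\Mb_{1,12}\to\Mb_{1,11}$ is the universal curve. On this term $L$ restricts to $L'+[\sigma_1]$. Here $L'$ is the class of the relative dualizing sheaf of $p$, and $\sigma_1$ is the first section.

Over $\M_{1,11}$, the dualizing sheaf of $p$ is pulled back from the base. So $L'$ is the sum of $p^*\lambda_1$ and boundary divisors lying over the boundary of $\Mb_{1,11}$. As $u$ is rigid, $L'\cdot p^*u=0$. What remains is the pushforward of $\sigma_{1*}u\otimes v$, which is $\mu_*(u\otimes v)$. The second term gives the same class, and \eqref{eq:node} follows.

By Theorem \ref{thm:known}(1), the left side of \eqref{eq:node} is tautological. In particular, $\mu_*(\omega\otimes\omega)$ has Hodge type $(13,13)$. It also has type $(24,2)$, so it vanishes.
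\end{proof}

\begin{prop}\label{prop:alpha}
For $2\leq h\leq 12$ and $m\geq 0$, the class $\alpha_{h,m}$ is tautological and rigid, lies in the Gorenstein kernel, and satisfies $\int\alpha_{h,m}\beta_{h,m}\neq 0$.
\end{prop}
\begin{proof}
The classes $\alpha_{2,0}$ and $\alpha_{2,1}$ are tautological by Theorem \ref{thm:known}(1) and Lemma \ref{lem:mu}. The others are obtained from these by gluing pairs of markings and attaching a point class of genus $0$. All of them are rigid by Lemma \ref{lem:rigid}. Having positive dimension, they lie in the kernel.

Forgetting the new markings pushes $\alpha_{h,m}$ to $\alpha_{h,0}$, so the integral equals $\int\eta\cdot\iota_h^*\beta_{h,0}$. Since $\eta$ pulls back to zero on every boundary divisor, Theorem \ref{thm:known}(2) shows that this is nonzero.
\end{proof}

\subsection{Vanishing}
In the next lemma, each class $\alpha_{h,m}$ has $m\geq1$ and is glued at one of its new markings.

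\begin{lem}\label{lem:vanishing}
\leavevmode
\begin{enumerate}
\item Gluing $\alpha_{h,m}$ to the point class of $\Mb_{h',m'}$ gives zero if $h'\geq 1$.
\item Let $s\geq 2$. Gluing $\alpha_{12,m_1},\dots,\alpha_{12,m_s}$ to the fundamental class of $\Mb_{0,s+1}$, at its first $s$ markings, gives zero.
\end{enumerate}
\end{lem}
\begin{proof}
Point classes glue to point classes. So the class in (1) is a sum of classes obtained by attaching two elements of $W$ to a point class of genus $h'$, and then gluing some pairs of markings. Attaching just the first element of $W$ gives a class in $\H_{11}$ of a moduli space of genus $h'+1\geq 2$. This is zero by Theorem \ref{thm:known}(3).

We prove (2) by induction on $s$. For $s=2$, the class is a combination of classes of the following form. We attach $\omega,\omega,\overline\omega,\overline\omega$ in some order, at their first markings, to a point class of genus $0$, and then glue pairs of markings. We may represent the point class by a curve on which the two markings that receive $\omega$ lie on a component with three special points. Each term is then obtained by gluing from $\mu_*(\omega\otimes\omega)$, which is zero by Lemma \ref{lem:mu}.

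Let $s\geq 3$, and let $z$ be the result of gluing all $s$ classes to the fundamental class of $\Mb_{0,s}$. The case $s-1$, applied to the first $s-1$ classes, gives $z=0$. Expand $\pi^*z=0$ using \eqref{eq:forget}. The term with the extra leg on the $i$th vertex of genus $12$ vanishes by the case $s-1$, applied to the other $s-1$ classes. The only remaining term has the extra leg on the vertex of genus $0$, and it is the class in (2).
\end{proof}

\section{Gluing rigid classes: proof of the lower bounds}\label{sec:lower}
\subsection{Large genus}
For a set $S$ of at least two markings, let $D_S$ be the boundary divisor on which exactly the markings in $S$ lie on a rational tail. Let $J_m\subset\H^*(\Mb_{2,m})$ be the ideal spanned by all classes pushed forward from the divisors $D_S$. Let $F_m\in\RH^6(\Mb_{2,m})$ be the pullback of the point class of $\Mb_2$, normalized to have degree $1$.

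\begin{lem}\label{lem:fiber}
\leavevmode
\begin{enumerate}
\item We have $\xi_\Gamma^*F_m=0$ unless $\Gamma$ is a tree with one vertex of genus $2$ and all others of genus $0$.
\item We have $\int F_m\psi_1\cdots\psi_m=(m+1)!$.
\item For $i\neq j$, we have $\psi_i\psi_jF_m\in J_m$.
\end{enumerate}
\end{lem}
\begin{proof}
Every other stratum maps to the boundary of $\Mb_2$, which gives (1). The dilaton equation gives (2).

For (3), let $L_i$ be the pullback of $\psi_i$ from $\Mb_{2,\{i\}}$. Then $\psi_i=L_i+\sum_{S\ni i}D_S$. The class $F_m$ is a multiple of the class of the fiber over a smooth curve $X$. On $X\times X$, the product of the two canonical classes is twice the product of one of them with the diagonal. Pulling back along the markings $i$ and $j$ gives
\[
L_iL_jF_m=2L_iF_m\sum_{S\supset\{i,j\}}D_S\in J_m.\qedhere
\]
\end{proof}

We call a stable graph $G$ a \emph{scaffold} if
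\begin{itemize}
\item every vertex has genus $12$ or $2$, and all legs are at vertices of genus $12$;
\item every edge joins a vertex of genus $12$ to a vertex of genus $2$;
\item there are no multiple edges.
\end{itemize}
For a scaffold $G$, define classes on $\Mb_G$ by
\[
x_G=\bigotimes_{g(v)=12}\alpha_{12,n(v)}\otimes\bigotimes_{g(w)=2}F_{n(w)},\qquad
y_G=\bigotimes_{g(v)=12}\beta_{12,n(v)}\otimes\bigotimes_{g(w)=2}1.
\]
Set $X_G=\xi_{G*}x_G$ and $Y_G=\xi_{G*}y_G$. The class $X_G$ is tautological.

\begin{lem}\label{lem:independent}
Let $G$ and $G'$ be scaffolds of genus $g$ with $n$ legs, having the same number of vertices of each genus. Then $\int X_GY_{G'}\neq 0$ if and only if $G\cong G'$.
\end{lem}
\begin{proof}
Expand $\int x_G\cdot\xi_G^*\xi_{G'*}y_{G'}$ using \eqref{eq:excess}, and let $\Gamma$ give a nonzero term. By rigidity, the preimage in $\Gamma$ of a genus $12$ vertex of $G$ is a single vertex of genus $12$. By Lemma \ref{lem:fiber}(1), the preimage of a genus $2$ vertex $w$ is a tree $T_w$, with a root of genus $2$ and all other vertices of genus $0$. The trees $T_w$ are the connected components left after deleting the genus $12$ vertices from $\Gamma$.

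By comparing genera, we see that $\Gamma\to G'$ is a bijection on vertices of genus $12$, and then that it is a bijection on vertices of genus $2$. The preimage of a genus $2$ vertex of $G'$ is connected and has no vertex of genus $12$. So it is a subtree $T'_w\subset T_w$ containing the root.

Suppose that $T'_w\neq T_w$. Then some leaf $u$ of $T_w$ lies outside $T'_w$. It has genus $0$ and maps to a genus $12$ vertex of $G'$. It carries no legs, so by stability at least two edges of $G$ start at $u$. As $G$ has no multiple edges, they end at distinct vertices of genus $12$, and these have distinct images in $G'$. One of the two edges therefore joins distinct genus $12$ vertices of $G'$, which is impossible.

Hence $T'_w=T_w$. Since $G'$ has no loops, any edge of $T_w$ would be contracted by both maps. So each $T_w$ is a single vertex, and both contractions are isomorphisms. This proves the vanishing for $G\not\cong G'$.

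If $G=G'$, there is one term for each automorphism of $G$. These terms are equal because $y_G$ is invariant. The $\psi$ classes at the vertices of genus $12$ annihilate $x_G$, so each term is
\[
(-1)^{|E(G)|}\prod_{g(v)=12}\int\alpha_{12,n(v)}\beta_{12,n(v)}\cdot\prod_{g(w)=2}\int F_{n(w)}\psi_1\cdots\psi_{n(w)}.
\]
This is nonzero by Proposition \ref{prop:alpha} and Lemma \ref{lem:fiber}(2).
\end{proof}

\begin{lem}\label{lem:action}
Let $G$ be a scaffold in which every vertex of genus $2$ has at least two edges, and some vertex $w_0$ of genus $2$ is adjacent to all vertices of genus $12$. Then $X_G$ is annihilated by every decorated stratum whose graph has at least three vertices.
\end{lem}
\begin{proof}
We first show the following.
\begin{itemize}
\item[$(*)$] Let $t=\bigotimes_v t_v$ be a tensor product of tautological classes on $\Mb_G$. If $F_{n(w)}t_w\in J_{n(w)}$ for some $w$ of genus $2$, then $\xi_{G*}(x_Gt)=0$.
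\end{itemize}
At each vertex of genus $12$, the class $\alpha_{12,n(v)}t_v$ is a scalar multiple of $\alpha_{12,n(v)}$. The cohomology in genus $0$ is spanned by strata \cite{Keel}. Taking an outermost component of such a stratum, we see that $J_{n(w)}$ is spanned by pushforwards of classes $z\otimes 1$ from divisors $D_S$, with the fundamental class on the rational tail. The $|S|\geq 2$ edges of $G$ indexed by $S$ end at distinct vertices of genus $12$. Thus $(*)$ follows from Lemma \ref{lem:vanishing}(2).

Now let $\xi_{B*}\gamma$ be a decorated stratum such that $B$ has at least three vertices. Expand
\[
X_G\cdot\xi_{B*}\gamma=\xi_{G*}(x_G\cdot\xi_G^*\xi_{B*}\gamma)
\]
using \eqref{eq:excess}. If $\Gamma\to G$ contracts an edge to a vertex of genus $12$, the term vanishes by rigidity. If it contracts an edge to a vertex of genus $2$, the term vanishes by Lemma \ref{lem:fiber}(1) and $(*)$.

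In the remaining terms, $\Gamma=G$, and $B$ is obtained by contracting all edges outside some set $E$. The vertices of $B$ are the connected components of $G\smallsetminus E$. Suppose that $E$ has at most one edge at each vertex of genus $2$. Then in $G\smallsetminus E$, the vertex $w_0$ is adjacent to all but at most one of the genus $12$ vertices, and each genus $2$ vertex is adjacent to a genus $12$ vertex. There would be at most two components, a contradiction.

So $E$ contains two edges at some vertex $w$ of genus $2$. The $\psi$ classes at their other ends annihilate $x_G$. Hence the excess factor contributes a product $\psi_i\psi_j$ at $w$ with $i\neq j$. The term vanishes by Lemma \ref{lem:fiber}(3) and $(*)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:genus}]
Put $r=\lfloor g/\log g\rfloor$ and $e=g-15r-2$. For large $g$, we have $0<e\leq r(r-2)$. Take vertices $v_1,\dots,v_r$ of genus $12$ and $w_0,\dots,w_r$ of genus $2$. Join $w_0$ to every $v_j$, and join each of $w_1,\dots,w_r$ to $v_1$ and $v_2$. Add any $e$ of the edges $w_iv_j$ with $i\geq 1$ and $j\geq 3$, and distribute the $n$ legs arbitrarily among the $v_j$. The result is a scaffold satisfying the hypotheses of Lemma \ref{lem:action}, and its genus is
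\[
12r+2(r+1)+(3r+e)-(2r+1)+1=g.
\]

Let $I\subset \RH^*(\Mb_{g,n})$ be the ideal generated by the classes $X_G$ of these scaffolds. Each isomorphism class arises at most $r!(r+1)!$ times, so Lemma \ref{lem:independent} gives
\[
\dim I\geq\binom{r(r-2)}{e}\frac{r^n}{r!\,(r+1)!}.
\]
Let $q=g/(2\log^2g)$. For large $g$, both $r(r-2)/e$ and $r$ are at least $q$. Using $\binom{a}{e}\geq(a/e)^e$ and $g^r\leq\exp(g)$, we find
\[
\dim I\geq\frac{q^{e+n}}{g^{2r+1}}\geq\frac{q^{g+n}}{g^{17r+3}}\geq\frac{q^{g+n}}{C^g}.
\]
On the other hand, $\dim(\RH^*/\Ann I)\leq C^{g+n}$ by Lemmas \ref{lem:action} and \ref{lem:count}. We conclude by Lemma \ref{lem:socle}(2).
\end{proof}

\subsection{Many markings in genus at least $3$}
Here one rigid vertex suffices. Consider a separating gluing map
\[
\varphi:\Mb_{h,P\cup\{\star\}}\times\Mb_{g-h,Q\cup\{\bullet\}}\longrightarrow\Mb_{g,n}
\]
with $h<g$. Let $d'\geq 1$ be the dimension of the second factor.

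\begin{lem}\label{lem:tail}
Let $u$ be a homogeneous class in the Gorenstein kernel of $\RH^*(\Mb_{h,P\cup\{\star\}})$ that pulls back to zero on every boundary divisor. Let $y$ be a class of complementary degree with $\int uy\neq 0$. Then
\[
\int\varphi_*(u\otimes\psi_\bullet^j)\cdot\varphi_*(y\otimes\psi_\bullet^{d'-1-j})\neq 0\qquad\text{for } 0\leq j<d'.
\]
\end{lem}
\begin{proof}
Apply \eqref{eq:excess}. In a nonzero term, the vertex $v$ carrying $u$ is not degenerated. The second contraction must send $v$ to the vertex carrying $y$, since otherwise $u$ is integrated against a tautological class.

If $\Gamma$ had two edges, it would be a path with $v$ at one end. Its middle vertex would have genus $0$ and no legs, contradicting stability. So only the self-intersection term remains. It equals $-\int uy\cdot\int\psi_\bullet^{d'}$, and $\int\psi_\bullet^{d'}=1/(24^{g-h}(g-h)!)$.
\end{proof}

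\begin{proof}[Proof of Proposition \ref{prop:markings} for $g\geq 3$]
For $S\subset\{21,\dots,n\}$, let $\varphi_S$ be the map above with $h=2$ and $P=\{1,\dots,20\}\cup S$. Set
\[
Z_S=\varphi_{S*}(\alpha_{2,|S|+1}\otimes\psi_\bullet^{d'-1}),
\]
where the new markings are $S\cup\{\star\}$. By rigidity, the product of $Z_S$ with an element of $\mm$ is a multiple of the class obtained by gluing $\alpha_{2,|S|+1}$ to a point class of genus $g-2$. By Lemma \ref{lem:vanishing}(1), $Z_S$ lies in the socle.

Pair $Z_S$ with $\varphi_{S'*}(\beta_{2,|S'|+1}\otimes 1)$. In a nonzero term of \eqref{eq:excess}, the legs $\{1,\dots,20\}\cup S$ stay on one vertex, so $S\subset S'$. For $S=S'$, the pairing is nonzero by Lemma \ref{lem:tail}. The pairing matrix is therefore triangular with nonzero diagonal, and the $2^{n-20}$ classes $Z_S$ are independent.
\end{proof}

\subsection{Many markings in genus $2$}
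In genus $2$ there is no room for a second vertex of positive genus, and we use cusp forms of higher weight instead. Let $f:\M_{2,n}^{\ct}\to\M_2^{\ct}=\A_2$ be the forgetful map on curves of compact type, and let $\M_{2,n}^{\rt}=f^{-1}(\M_2)$. Let $\V_{l,m}$ be the symplectic local system of highest weight $(l,m)$. For even $a>0$, let $s_a$ be the number of normalized cuspidal eigenforms of level one and weight $2a+4$. Let $z_a$ be the number of those whose $L$-function vanishes at the central point.

\begin{thm}[Petersen {\cite[Theorem 2.1, Propositions 2.3 and 3.1, Remarks 3.2 and 3.5]{Pet2}}]\label{thm:petersen}
\leavevmode
\begin{enumerate}
\item There is a decomposition $Rf_*\qq\cong\bigoplus_q(A^q\oplus B^q)[-q]$ of mixed Hodge modules. Here $A^q$ is a sum of Tate twists of symplectic local systems, of weight $q$, and $B^q$ is supported on $\A_2\smallsetminus\M_2$.
\item Restriction to a fiber identifies $\RH^q(\M_{2,n}^{\rt})$ with $\H^0(\M_2,A^q)$.
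\item For even $a>0$, the group $\H^2(\A_2,\V_{a,a})$ is pure of weight $2a+2$ and has dimension $s_a$. Its restriction map to $\M_2$ has kernel of dimension at most one. The pure part of $\H^4(\A_2,\V_{a,a})$ has dimension $z_a$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:markings} for $g=2$]
The coarse space of $\M_2$ is affine of dimension $3$. For odd $q$, the hyperelliptic involution shows that $A^q$ has no cohomology. Hence Theorem \ref{thm:petersen}(2) gives, for even $q$,
\[
\H^{q+2}(\M_{2,n}^{\rt})=\RH^{q+2}(\M_{2,n}^{\rt})\oplus\H^2(\M_2,A^q).
\]
A tautological class of degree $2j$ acts on the second summand through a map of local systems $A^q\to A^{q+2j}$.

Fix an even $a$ with $0<2a\leq n$, and let $\nu$ be the multiplicity of $\V_{a,a}$ in $A^{2a}$. The K\"unneth formula for the $n$th power of the universal curve gives $\nu\geq\binom{n}{2a}$. Restricting to $\M_{2,n}^{\rt}$ and projecting defines a map
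\[
\rho:\H^{2a+2}(\Mb_{2,n})\longrightarrow\H^2(\M_2,\V_{a,a})^{\oplus\nu}.
\]
By its Hodge types, $\V_{a,a}$ does not occur in $A^q$ for $q<2a$. So $\rho$ vanishes on $\mm\H^*$. Pure classes on $\M_{2,n}^{\ct}$ extend to $\Mb_{2,n}$, so $\rho$ has rank at least $\nu(s_a-1)$ by Theorem \ref{thm:petersen}(3).

Now let $y\in\RH^\perp$ have degree $2a+2$. Its pullback to $\Mb_{1,n+2}$ is orthogonal to all tautological classes. It therefore vanishes, since the even cohomology in genus $1$ is tautological \cite{Pet1}. By \cite[Proposition 8.2.7]{Del}, $y$ comes from $\H_c^{2a+2}(\M_{2,n}^{\ct})$. As $\H_c^0(\A_2,A^{2a+2})=0$, it follows that $\rho(y)$ comes from $\H_c^2(\A_2,\V_{a,a})^{\oplus\nu}$. The image of $\H^2_c(\A_2,\V_{a,a})$ in $\H^2(\A_2,\V_{a,a})$ is dual to the corresponding image in degree $4$, which is pure. So $\dim\rho(\RH^\perp)\leq\nu z_a$.

Lemma \ref{lem:socle}(1) now gives
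\[
\tau_{2,n}\geq\nu(s_a-z_a-1).
\]
As the weight tends to infinity through multiples of $4$, a positive proportion of the level one eigenforms have nonzero central value \cite{BF}. Thus $s_a-z_a\geq 2$ for all large even $a$. Choose an even $a$ with $|2a-n/2|\leq 2$. For large $n$, we obtain $\tau_{2,n}\geq\binom{n}{2a}\geq 2^n/n$.
\end{proof}

\section{Generators over the tautological ring: proof of Proposition \ref{prop:upper}}\label{sec:upper}
For each $(h,m)$, choose a subspace $P_{h,m}\subset\H^*(\Mb_{h,m})$ that maps isomorphically onto the image of restriction to $\M_{h,m}$. We take $P_{0,m}=\qq\cdot1$. The kernel of restriction is spanned by pushforwards from boundary divisors \cite[Corollaire 8.2.8]{Del}. By induction on the dimension,
\begin{equation}\label{eq:span}
\H^*(\Mb_{g,n})=\sum_\Gamma\xi_{\Gamma*}P_\Gamma,\qquad P_\Gamma=\bigotimes_vP_{g(v),n(v)}.
\end{equation}
We bound the size of $P_\Gamma$, and then show that few graphs are needed modulo $\mm\H^*$.

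\begin{lem}\label{lem:pure}
For $h,m\geq 1$, we have $\dim P_{h,m}\leq(12h)^{6h}(2h+2)^m$.
\end{lem}
\begin{proof}
The space $\M_{h,1}\times\mathbb{R}_{>0}$ has an orbifold cell decomposition indexed by ribbon graphs with one face and $e\leq 6h-3$ edges \cite{Har}. Such a graph arises by pairing the sides of a $2e$-gon, so there are at most $(12h)^{6h}$ cells. A local system of rank $k$ on $\M_{h,1}$ therefore has total cohomology of dimension at most $(12h)^{6h}k$.

The space $\M_{h,m}$ is open in the $(m-1)$st fiber power of the universal curve over $\M_{h,1}$. This fiber power is smooth, so every class of lowest weight on $\M_{h,m}$ extends to it. Its fibers have total Betti number $(2h+2)^{m-1}$, and the Leray spectral sequence gives the bound.
\end{proof}

\begin{lem}\label{lem:surjective}
Let $\xi_S:\Mb_{g,n-|S|+1}\times\Mb_{0,|S|+1}\to\Mb_{g,n}$ be the gluing map onto $D_S$. Then $\xi_{S*}$ is injective, with image $D_S\cdot\H^*$.
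\end{lem}
\begin{proof}
By Poincar\'e duality and the projection formula, it suffices to show that $\xi_S^*$ is surjective. Classes on the first factor extend, by pulling back along the map forgetting all but one marking of $S$. The cohomology ring of the second factor is generated by its boundary divisors \cite{Keel}, and these are the pullbacks of the $D_T$ with $T\subsetneq S$.
\end{proof}

We call a vertex of genus $0$ a \emph{tail} if it has exactly one half-edge, and a \emph{bridge} if it has exactly two.

\begin{lem}\label{lem:chain}
Let $g\geq 2$. If $\Gamma$ has a tail, or a path of four distinct bridges, then $\xi_{\Gamma*}P_\Gamma\subset\mm\H^*$.
\end{lem}
\begin{proof}
The case of a tail follows from Lemma \ref{lem:surjective}. Let $u_1,u_2,u_3,u_4$ be a path of bridges, with sets of legs $S_1,\dots,S_4$. These sets are nonempty by stability. Let $A$ be obtained from $\Gamma$ by contracting the edges $u_1u_2$ and $u_3u_4$ to vertices $p$ and $q$. Let $B$ be obtained by contracting all the other edges. Then $B$ has two edges, and a bridge $z$ with legs $S_2\cup S_3$.

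We compute $\xi_A^*\xi_{B*}1$ by \eqref{eq:excess}. Let $\Gamma'$ be a graph in the sum, and let $Z\subset\Gamma'$ be the preimage of $z$. It is a tree of genus $0$ vertices whose legs are exactly $S_2\cup S_3$. The preimages of $p$ and of $q$ each contain a vertex in $Z$ and a vertex outside $Z$. Since $\Gamma'\to A$ contracts at most two edges, $p$ splits into $p'\in Z$ with legs $S_2$ and $p''\notin Z$ with legs $S_1$. Likewise, $q$ splits into $q'\in Z$ with legs $S_3$ and $q''\notin Z$ with legs $S_4$. The two new edges are the edges of $B$, so there is no excess factor.

Each of $p$ and $q$ has one outer half-edge, besides the edge joining them. The two outer half-edges do not form an edge, because $g\geq 2$. If the outer half-edge of $p$ were at $p'$, then $Z$ would contain a connected component of $A\smallsetminus\{p,q\}$. That component would be a tree of genus $0$ vertices with no legs and at most two outgoing edges, contradicting stability. So the outer half-edges are at $p''$ and, by symmetry, at $q''$. As $Z$ is connected, the middle edge joins $p'$ and $q'$. Thus $\Gamma'\cong\Gamma$ over $A$.

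It follows that $\xi_A^*\xi_{B*}1$ is a positive multiple of $\xi_{\Gamma\to A\,*}1$. Every $y\in P_\Gamma$ has the factor $1$ at the bridges, so it is the pullback of a class $y'$ on $\Mb_A$. Hence $\xi_{\Gamma*}y$ is a multiple of $\xi_{B*}1\cdot\xi_{A*}y'\in\mm\H^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By \eqref{eq:span} and Lemma \ref{lem:chain}, it suffices to sum $\dim P_\Gamma$ over the graphs with no tail and no path of four bridges. Deleting the legs from such a graph leaves a stable graph of genus $g$ with each edge subdivided at most three times. By Lemma \ref{lem:count}, there are at most $g^{Cg}$ such subdivided graphs. Each has at most $11g$ vertices and $12g$ edges.

Fix one of them, and sum over all distributions of the $n$ legs. By Lemma \ref{lem:pure}, the total is at most
\[
(12g)^{6g}(2g+2)^{24g}\Big(\sum_v(2g(v)+2)\Big)^n\leq g^{Cg}(24g)^n.\qedhere
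\]
\end{proof}

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}
The Gorenstein kernel in Chow is the preimage of the Gorenstein kernel in cohomology, and so surjects onto it. The upper bound in (2) is Lemma \ref{lem:count}. For everything else, we may therefore work with the kernel $\K_{g,n}\subset\RH^*(\Mb_{g,n})$.

We first prove (1). Suppose that $g\leq 12$. The class $\alpha_{g,0}\in\K_{g,24-2g}$ is nonzero, of codimension $g+10$ and dimension $11$. If $x\in\K_{g,m}$ is nonzero, then so are $\pi^*x$ and $\psi_{m+1}\pi^*x$ in $\K_{g,m+1}$, because $\pi_*(\psi_{m+1}\pi^*x)=(2g-2+m)x$. Adding markings one at a time gives every codimension from $g+10$ to $d-11$.

Now let $g$ be arbitrary, and put $h=\max(2,12-\lceil n/2\rceil)$. We must cover the codimensions $h+11\leq i\leq d-12$. If $g\leq h$, this was just done, so assume that $g>h$. We apply Lemma \ref{lem:tail}.

If $n\geq 1$, then $1\leq 23-2h\leq n$. Take $u=\alpha_{h,0}$ and $y=\beta_{h,0}$, with one of the $24-2h$ markings as $\star$. The classes $\varphi_*(u\otimes\psi_\bullet^j)$ with $0\leq j<d'$ are nonzero and lie in the kernel. Their codimensions run from $h+11$ to $d-12$.

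If $n=0$, then $h=12$. The choice $u=\alpha_{12,1}$ and $y=\beta_{12,1}$ gives the codimensions from $24$ to $d-12$. For codimension $23$, take $u=\pi^*\alpha_{12,0}$, $y=\psi_\star\beta_{12,1}$ and $j=0$. Lemma \ref{lem:tail} applies because every boundary divisor of $\Mb_{12,1}$ lies over the boundary of $\Mb_{12}$, and $\int uy=22\int\alpha_{12,0}\beta_{12,0}\neq0$. This proves (1).

It remains to prove the lower bound in (2). Since $\K_{g,n}\neq 0$, we may assume that $N$ is large. Socle classes of positive dimension lie in the kernel, so
\[
\dim\K_{g,n}\geq\tau_{g,n}-1\geq\tau_{g,n}/2.
\]
If $g\geq N/\log N$, the bound follows from \eqref{eq:sharp}.

Suppose that $g<N/\log N$. Lemma \ref{lem:surjective}, with $|S|=n-19$, gives an injection
\[
\K_{g,20}\otimes\H^*(\Mb_{0,n-18})\hookrightarrow\K_{g,n},
\]
and $\K_{g,20}\neq 0$. The space $\Mb_{0,m}$ maps birationally onto the Losev--Manin space, a smooth projective toric variety with $(m-2)!$ fixed points \cite{LM}. So its cohomology has dimension at least $(m-2)!$. Since $N^g\leq\exp(N)$, we conclude that
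\[
\dim\K_{g,n}\geq(n-20)!\geq\frac{N!}{N^{g+20}}\geq\left(\frac{N}{C}\right)^N.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{Moments of $L$-functions and the Liouville--Green method}, J. Eur. Math. Soc. \textbf{23} (2021), 1333--1380.

\bibitem{Can} S. Canning, \emph{The tautological ring of $\Mb_{g,n}$ is rarely Gorenstein}, arXiv:2406.10516.

\bibitem{CKPPPS} S. Canning, B. Kong, R. Pandharipande, D. Petersen, A. Pixton, and J. Schmitt, \emph{A new tautological relation on $\Mb_{2,14}$ in cohomology}, arXiv:2611.17536.

\bibitem{CLP} S. Canning, H. Larson, and S. Payne, \emph{The eleventh cohomology group of $\Mb_{g,n}$}, Forum Math. Sigma \textbf{11} (2023), e62.

\bibitem{CLS} S. Canning, H. Larson, and J. Schmitt, \emph{The Gorenstein property and Pixton's conjecture for compact type moduli}, arXiv:2607.02249.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

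\bibitem{GP} T. Graber and R. Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003), 93--109.

\bibitem{GV} T. Graber and R. Vakil, \emph{On the tautological ring of $\Mb_{g,n}$}, Turkish J. Math. \textbf{25} (2001), 237--243.

\bibitem{HL} R. Hain and E. Looijenga, \emph{Mapping class groups and moduli spaces of curves}, Algebraic geometry (Santa Cruz 1995), Proc. Sympos. Pure Math., vol. 62, part 2, Amer. Math. Soc., 1997, 97--142.

\bibitem{Har} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

\bibitem{Keel} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem{Kong} B. Kong, \emph{A candidate for a new tautological relation on $\Mb_{4,27}$ in Chow}, arXiv:2612.25496.

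\bibitem{LM} A. Losev and Yu. Manin, \emph{New moduli spaces of pointed curves and pencils of flat connections}, Michigan Math. J. \textbf{48} (2000), 443--472.

\bibitem{PZ} R. Pandharipande and D. Zvonkine, \emph{Cohomological field theories with non-tautological classes}, Ark. Mat. \textbf{57} (2019), 191--213.

\bibitem{Pet1} D. Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. \textbf{163} (2014), 777--793.

\bibitem{Pet2} D. Petersen, \emph{Tautological rings of spaces of pointed genus two curves of compact type}, Compos. Math. \textbf{152} (2016), 1398--1420; arXiv:1310.7369.

\bibitem{PT} D. Petersen and O. Tommasi, \emph{The Gorenstein conjecture fails for the tautological ring of $\Mb_{2,n}$}, Invent. Math. \textbf{196} (2014), 139--161.

\bibitem{Pix} A. Pixton, \emph{The tautological ring of $\M_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem{vZ} J. van Zelm, \emph{Nontautological bielliptic cycles}, Pacific J. Math. \textbf{294} (2018), 495--504; arXiv:1612.01206.

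\end{thebibliography}
\end{document}
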